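\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\om}{\omega}
\newcommand{\ee}{\varepsilon}
\newcommand{\te}{\theta}
\newcommand{\vp}{\varphi}
\newcommand{\PSH}{\operatorname{PSH}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\Capa}{\operatorname{Cap}}

\begin{document}

\title{Regular geodesic rays are nowhere dense}
\author{Claude}
\date{Autonomous unpublished manuscript}

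\begin{abstract}
Let $\te$ represent a big class on a compact K\"ahler manifold of dimension at least two. We prove that the finite energy geodesic rays which meet a given $\sigma$-compact set of potentials at some positive time are nowhere dense for the chordal metric $d_p^c$. The same is true of the rays that are continuous almost everywhere at some positive time. In a K\"ahler class, $C^{1,\bar 1}$ rays are therefore nowhere dense, and an open dense set of rays has infinite K-energy at all positive times. This gives a negative answer to approximation questions of Darvas--Lu and Darvas.

The proof rests on a Bertini theorem for currents: a Baire generic closed positive current in any K\"ahler class is extremal and is carried by a dense pluripolar set.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec: intro}

Geodesic rays in the space of K\"ahler potentials connect the existence of canonical metrics on a compact K\"ahler manifold $(X,\om)$ with stability. Donaldson \cite{Don99} proposed to test existence of cscK metrics along smooth rays. The rays produced by variational arguments, however, only lie in the finite energy spaces $(\E^p(X,\om),d_p)$ of \cite{Dar15}; see \cite{BBJ21,CC18}. One would like to know how far these rays are from regular ones.

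The natural way to measure this is the chordal metric
\[
d_p^c(\{u_t\}_t,\{v_t\}_t)=\lim_{t\to\infty}\frac{d_p(u_t,v_t)}{t}.
\]
Darvas--Lu \cite{DL20} showed that it makes the set $\cR^p_\om$ of finite $p$-energy rays a complete geodesic metric space. Gupta \cite{Gup24} extended this to the set $\cR^p_\te$ of rays in a big class $\{\te\}$, using the metrics constructed in \cite{Gup25}.

Several approximation results are known. Rays with minimal singularities are dense \cite{DL20,DZ24,Gup24}. Rays of test configurations are not \cite{BBJ21}, and their closure was described by Darvas--Xia \cite{DX22}. In a K\"ahler class, every ray along which the K-energy has finite slope is a decreasing $d_p^c$-limit of rays of $C^{1,\bar1}$ potentials \cite[Theorem 1.5]{DL20}. Darvas--Lu asked whether the hypothesis on the K-energy can be dropped. The question is raised again in the survey \cite[Section 4]{Dar26}, for bounded rays and $C^{1,1}$ approximants.

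We show that the answer is negative on every manifold of dimension $n\geq2$ and in every big class. It remains negative if one gives up monotonicity of the approximation, asks for regularity at a single time only, and replaces the $C^{1,\bar1}$ bound by any a priori bound that yields compactness. We call a set $\cK\subset\PSH(X,\te)$ \emph{$\sigma$-compact} if it is a countable union of sets that are sequentially compact for convergence in capacity. Countable unions of compact subsets of $(\E^1(X,\te),d_1)$ are examples. In a K\"ahler class, so are the set of H\"older continuous potentials and the set of potentials with finite K-energy.

\begin{thm}\label{thm: main}
Let $\te$ represent a big class on a connected compact K\"ahler manifold $X$ of dimension $n\geq2$. Let $p\geq1$ and let $\cK\subset\PSH(X,\te)$ be $\sigma$-compact. Then there is an open dense subset $\cW$ of $(\cR^p_\te,d_p^c)$ such that every $\{u_t\}_t\in\cW$ has the following properties.
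\begin{enumerate}
\item $u_t\notin\cK$ for all $t>0$.
\item There is $c>0$ such that, for each $t>0$, we have $u_t\leq\sup_Xu_t-ct$ on a dense open subset of $X$. In particular, $u_t$ is discontinuous at every point of a set of positive Lebesgue measure.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor: Kahler}
Let $\om$ be a K\"ahler form, $n\geq2$ and $p\geq1$. The rays for which $u_t$ is continuous, or has finite K-energy, for at least one $t>0$ form a nowhere dense subset of $\cR^p_\om$. In particular, there are rays of bounded potentials that are not $d_1^c$-limits of $C^{1,\bar1}$ rays.
\end{cor}

Thus, although smooth potentials are dense in $\E^p(X,\om)$, no statement of this kind survives at infinity. Since the rays we find have infinite K-energy, this is consistent with the $C^{1,\bar1}$ stability criterion of \cite{DL20}.

\subsection{A Bertini theorem for currents}
It is not enough to construct one irregular ray. Its irregular part may carry very little mass, and then a small chordal perturbation may remove it. We need singularities that cannot be taken apart, just as an irreducible divisor cannot.

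Let $\cC$ be the set of closed positive $(1,1)$-currents in the K\"ahler class $\{\om\}$. It is compact and metrizable in the weak topology. A current $T=\om+dd^c\psi\in\cC$ is \emph{extremal} if every closed $(1,1)$-current $S$ with $0\leq S\leq T$ is a multiple of $T$. Following McCleerey \cite{McC21}, it is \emph{plurisupported} if it is carried by $\{\psi=-\infty\}$.

\begin{thm}\label{thm: Bertini}
Let $X$ and $\cK$ be as in Theorem~\ref{thm: main}, and let $\om$ be any K\"ahler form. For all $T=\om+dd^c\psi$ in a dense $G_\delta$ subset of $\cC$:
\begin{enumerate}
\item $T$ is extremal;
\item $T$ is plurisupported, and $\{\psi=-\infty\}$ is dense in $X$;
\item $\sup_{\{\psi<-M\}}f=\sup_Xf$ for all $f\in\cK$ and all $M\in\R$.
\end{enumerate}
\end{thm}

If $\{\om\}$ is rational, the density of extremal and of plurisupported currents follows from Demailly's approximation by irreducible divisors \cite{Dem82}. In general $X$ has no divisors, and we use two direct constructions instead. Our extremal currents have piecewise pluriharmonic potentials. They are modelled on Demailly's extremal current $dd^c\log\max_j|z_j|$ on $\mathbb{P}^2$ \cite{Dem82}, and are related to tropical currents \cite{Bab14} and to Johansen's extremal convex functions \cite{Joh74}. Plurisupported currents were studied in \cite{McC21} in connection with the transcendental Morse inequality, which has since been proved by Tosatti \cite{Tos26}. We do not use that inequality.

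A current $T$ as in Theorem~\ref{thm: Bertini} defines an ``order of vanishing along $T$'' for quasi-psh functions. We take $\cW$ to be the set of rays whose Ross--Witt Nystr\"om test curve has positive order along $T$ before its last parameter. Extremality makes $\cW$ open. Its density follows from the Lidskii-type inequality and the $p$-energy formula of \cite{Gup24}.

\subsection*{Organization}
Section~\ref{sec: prelim} collects the results we quote. Extremal currents are constructed in Section~\ref{sec: extremal} and plurisupported currents in Section~\ref{sec: plurisupported}. Theorem~\ref{thm: Bertini} is proved in Section~\ref{sec: generic currents}. Section~\ref{sec: order} introduces the order along $T$, and Section~\ref{sec: generic rays} contains the proofs of Theorem~\ref{thm: main} and Corollary~\ref{cor: Kahler}.

\section{Preliminaries}\label{sec: prelim}

Throughout, $(X,\om)$ is a connected compact K\"ahler manifold of dimension $n\geq2$, and $\te$ is a smooth closed real $(1,1)$-form with big class. We write $\om_\vp=\om+dd^c\vp$, and similarly for other forms. An inequality between quasi-psh functions that holds almost everywhere on an open set holds everywhere on it. Every $\om$-psh function is a decreasing limit of smooth ones \cite{BK07}, so K\"ahler forms are dense in $\cC$.

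\subsection{Capacity}\label{sec: capacity}
The capacity of a Borel set $E$ is
\[
\Capa(E)=\sup\Big\{\int_E\om_\xi^n:\ \xi\in\PSH(X,\om),\ -1\leq\xi\leq0\Big\}.
\]
We say that $f_j\to f$ in capacity on $U$ if $\Capa(U\cap\{|f_j-f|>\eta\})\to0$ for all $\eta>0$. In $\PSH(X,\te)$ this implies $L^1$ convergence, and hence $\sup_Xf_j\to\sup_Xf$. Convergence in $d_1$ implies convergence in capacity; see \cite{BBGZ13,Dar15,Gup23}. We use the following standard facts \cite{GZ05,GZ17}.
\begin{itemize}
\item[(C1)] For uniformly bounded $\om$-psh functions $\vp$ on an open set, the measures $\om_\vp\wedge\om^{n-1}$ are bounded on each compact subset by a fixed multiple of $\Capa$. Quasi-psh functions are continuous outside open sets of arbitrarily small capacity.
\item[(C2)] If $\vp\in\PSH(X,\om)$ and $\sup_X\vp=0$, then $\Capa(\vp<-s)\leq C/s$.
\item[(C3)] If $O_j$ are open and $\Capa(O_j)\to0$, there are $N_j\to\infty$ and $\vp_j\in\PSH(X,\om)$ with $\sup_X\vp_j=0$ and $\vp_j\leq-N_j$ on $O_j$. This is the comparison with the Alexander--Taylor capacity.
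\end{itemize}

\begin{lem}\label{lem: defect}
Let $\vp_j,\vp_j'$ be uniformly bounded $\om$-psh functions on an open set $U$, with $\vp_j-\vp_j'\to0$ in capacity. Then for every smooth $h$,
\[
(\vp_j-h)\,\om_{\vp_j}\wedge\om^{n-1}-(\vp'_j-h)\,\om_{\vp'_j}\wedge\om^{n-1}\to0\quad\text{weakly on }U.
\]
\end{lem}

\begin{proof}
Put $e_j=\vp_j-\vp_j'$. Paired with $\vartheta\in C_c^\infty(U)$, the difference equals
\[
\int\vartheta e_j\,\om_{\vp_j}\wedge\om^{n-1}+\int e_j\,dd^c\big(\vartheta(\vp_j'-h)\big)\wedge\om^{n-1}.
\]
Expand the last $dd^c$. The terms containing $\om_{\vp_j}$ or $\om_{\vp_j'}$ tend to $0$ by (C1). The others tend to $0$ because $e_j\to0$ in $L^2$ and $\vp_j'$ is bounded in $W^{1,2}_{\rm loc}$.
\end{proof}

\subsection{Masses and pluripolar parts}
Let $V_\te$ be the largest nonpositive $\te$-psh function. For $\vp\in\PSH(X,\te)$, let $m(\vp)=\int_X\te_\vp^n$ be the non-pluripolar mass \cite{BEGZ10}. Put $m(-\infty)=0$ and $\vol(\te)=m(V_\te)$. Non-pluripolar products are multilinear, and their total masses increase with the potentials \cite{WN19,DDL18a}. Set
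\[
P[\vp]=\big(\sup\{v\in\PSH(X,\te):\ v\leq0,\ v\leq\vp+C\text{ for some }C\}\big)^*.
\]
The map $\vp\mapsto P[\vp]$ is increasing and concave, and $\sup_XP[\vp]=0$. One calls $\vp$ a \emph{model} potential if $P[\vp]=\vp$. By \cite{DDL18a}, $m(P[\vp])=m(\vp)$, and $P[\vp]$ is a model potential when $m(\vp)>0$.

\begin{lem}[{\cite[Lemma 4.3]{DDL21}}]\label{lem: subtraction}
Let $\vp\leq\vp'$ be $\te$-psh with $m(\vp)>0$. If $0<\ee<1$ and $\ee^n>1-m(\vp)/m(\vp')$, then there is $\chi\in\PSH(X,\te)$ with $(1-\ee)\vp'+\ee\chi\leq\vp$.
\end{lem}

The \emph{pluripolar part} of a quasi-psh function $\vp$ is
\[
\Pi(\vp)=\mathds{1}_{\{\vp=-\infty\}}dd^c\vp.
\]
It is a positive current, and it is closed by \cite[Theorem 1.8]{BEGZ10}.

\begin{lem}[{\cite[Propositions 2.9 and 2.10]{McC21}}]\label{lem: Pi}
For quasi-psh functions $\vp,\vp'$ we have $\Pi(\vp+\vp')=\Pi(\vp)+\Pi(\vp')$. If $\vp\leq\vp'+C$, then $\Pi(\vp)\geq\Pi(\vp')$.
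\end{lem}

\subsection{Geodesic rays and test curves}\label{sec: rays}
We denote by $\cR^p_\te$ the set of geodesic rays in $\E^p(X,\te)$ that start at $V_\te$, and abbreviate $\{u_t\}_t$ to $u$. Each ray satisfies $u_t\leq V_\te+Ct$ for some $C$. Adding $ct$ to all rays is an isometry of $\cR^p_\te$.

A \emph{test curve} is a map $\R\ni\tau\mapsto a_\tau\in\PSH(X,\te)\cup\{-\infty\}$ that is pointwise decreasing, concave and upper semicontinuous in $\tau$, equals $-\infty$ for large $\tau$, and increases to $V_\te$ almost everywhere as $\tau\to-\infty$. It is \emph{maximal} if every $a_\tau\not\equiv-\infty$ is a model potential, and \emph{bounded} if $a_\tau=V_\te$ for $\tau\ll0$. For a ray $u$, put
\[
\hat u_\tau=\inf_{t>0}(u_t-t\tau),\qquad\tau^+_u=\inf\{\tau:\hat u_\tau\equiv-\infty\}.
\]
We need the following results.
\begin{itemize}
\item[(R1)] The map $u\mapsto\hat u$ is a bijection from geodesic rays starting at $V_\te$ onto maximal test curves. Its inverse is $u_t=\sup_\tau(\hat u_\tau+t\tau)$, and $\sup_Xu_t=t\tau_u^+$. Bounded test curves correspond to rays with minimal singularities. See \cite{RWN14,DDL18b} and \cite[Theorem 3.7]{DZ24}.
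\item[(R2)] If $u\in\cR^p_\te$ and $\tau_u^+=0$, then by \cite[Theorem 1.4 and Section 6]{Gup24},
\[
d_p^p(V_\te,u_t)=p\,t^p\int_{-\infty}^0(-\tau)^{p-1}\big(\vol(\te)-m(\hat u_\tau)\big)\,d\tau.
\]
\item[(R3)] If $\vp_1\geq\vp_2\geq\vp_3$ lie in $\E^p(X,\te)$, then $d_p^p(\vp_2,\vp_3)\leq d_p^p(\vp_1,\vp_3)-d_p^p(\vp_1,\vp_2)$ \cite[Theorem 1.1]{Gup24}.
\item[(R4)] Rays with minimal singularities are dense in $\cR^p_\te$, and $d_1^c\leq\vol(\te)^{1-1/p}d_p^c$ \cite[Theorem 2.4, Lemmas 2.12 and 5.6]{Gup24}.
\item[(R5)] The Monge--Amp\`ere energy $I$, normalized by $I(V_\te+c)=c\vol(\te)$, is affine along geodesics and continuous along monotone sequences converging in $\E^1(X,\te)$. If $\vp\leq\vp'$, then $d_1(\vp,\vp')=I(\vp')-I(\vp)$. For all $\vp,\vp'\in\E^1(X,\te)$,
\[
I(\vp')-I(\vp)\leq\int_X(\vp'-\vp)\,\te_\vp^n,\qquad\int_X|\vp'-\vp|\,\te^n_\vp\leq C_nd_1(\vp,\vp').
\]
See \cite{DDL18b}. Geodesic segments depend $d_1$-continuously on their endpoints \cite[Lemma 2.13]{Gup24}.
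\end{itemize}

Applying (R2) with $p=1$ to $u_t-t\tau_u^+$ gives
$I(u_1)=\tau_u^+\vol(\te)-\int_{-\infty}^{\tau_u^+}(\vol(\te)-m(\hat u_\tau))\,d\tau$.
Hence for $u\leq z$ in $\cR^1_\te$,
\begin{equation}\label{eq: energy}
I(z_1)-I(u_1)=\int_\R\big(m(\hat z_\tau)-m(\hat u_\tau)\big)\,d\tau.
\end{equation}
It also shows that $m(\hat u_\tau)>0$ for $\tau\ll0$. By concavity of $\hat u$ and multilinearity, it follows that $m(\hat u_\tau)>0$ for all $\tau<\tau_u^+$.

The next construction comes from \cite{DDL21}. We include the argument.

\begin{lem}\label{lem: majorant}
Given $u,v\in\cR^1_\te$, there is $z\in\cR^1_\te$ with $z\geq\max(u,v)$ such that both $I(z_1)-I(u_1)$ and $I(z_1)-I(v_1)$ are at most $C_nd_1^c(u,v)$.
\end{lem}

\begin{proof}
Let $[0,s]\ni t\mapsto z^s_t$ be the geodesic from $V_\te$ to $\max(u_s,v_s)$. The comparison principle gives $z^s_t\geq\max(u_t,v_t)$, and applying it again shows that $z^s_t$ increases with $s$. By convexity in $t$, $z_t^s\leq V_\te+Ct$. By (R5), $z^s_t$ converges in $d_1$ as $s\to\infty$, and the limit is a ray $z\geq\max(u,v)$. Moreover,
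\[
I(z^s_1)-I(u_1)=\frac{I(\max(u_s,v_s))-I(u_s)}{s}\leq\frac1s\int_X|u_s-v_s|\,\te^n_{u_s}\leq C_n\frac{d_1(u_s,v_s)}s.
\]
Let $s\to\infty$. The same argument applies to $v$.
\end{proof}

\section{Density of extremal currents}\label{sec: extremal}

In this section we approximate K\"ahler forms by extremal currents. These are supported on the walls of a fine cell decomposition of $X$. We first show that they are rigid where three walls meet, and then pass to a global statement with the Hodge index theorem. Write $z_j=x_j+iy_j$. The following lemma is the local form of Demailly's example \cite{Dem82}.

\begin{lem}\label{lem: tripod}
Let $T=dd^c\max(0,x_1,x_2)$ on a cube $\{|x_j|,|y_j|<r\}\subset\C^n$. Every closed current $S$ on the cube with $0\leq S\leq T$ is a constant multiple of $T$.
\end{lem}

\begin{proof}
Consider the measures
\[
\sigma_1=\mathds{1}_{\{x_2<0\}}\delta(x_1),\qquad\sigma_2=\mathds{1}_{\{x_1<0\}}\delta(x_2),\qquad\sigma_3=\mathds{1}_{\{x_2>0\}}\delta(x_1-x_2),
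\]
and put $\zeta_1=z_1$, $\zeta_2=z_2$, $\zeta_3=z_1-z_2$. Up to a positive constant, which we ignore, $T=\sum_k\sigma_k\,i\,d\zeta_k\wedge d\bar\zeta_k$. A semipositive Hermitian matrix bounded above by a matrix of rank one is a multiple of it. Hence $S=\sum_ka_k\sigma_k\,i\,d\zeta_k\wedge d\bar\zeta_k$ with measurable $0\leq a_k\leq1$.

Away from the edge $\{x_1=x_2=0\}$, closedness says that $a_k$ is locally constant along the level sets of $\zeta_k$ in the $k$-th wall. These level sets are convex, so $a_k$ is a function of $\operatorname{Im}\zeta_k$ only. Across the edge, the closedness relation $\partial_{z_2}S_{1\bar1}=\partial_{z_1}S_{2\bar1}$ reads
\[
0=\partial_{z_2}(a_1\sigma_1)+(\partial_{z_1}+\partial_{z_2})(a_3\sigma_3)=\tfrac12\big(a_3(y_1-y_2)-a_1(y_1)\big)\delta(x_1)\delta(x_2).
\]
Together with the symmetric relation, this gives $a_1(y_1)=a_3(y_1-y_2)=a_2(y_2)$ for almost all $(y_1,y_2)$. So the three functions equal the same constant.
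\end{proof}

\begin{thm}\label{thm: extremal}
Extremal currents are dense in $\cC$.
\end{thm}

\begin{proof}
K\"ahler forms are dense in $\cC$, and any of them can serve as the reference form. So it is enough to approximate $\om$.

\emph{Step 1: the current.} Let $d$ be the Riemannian distance. There are $r_0,C_0>0$ and, for each $x\in X$, a smooth function $\rho_x$ on $B(x,r_0)$ with
\[
dd^c\rho_x=\om,\qquad C_0^{-1}d(x,\cdot)^2\leq\rho_x\leq C_0d(x,\cdot)^2.
\]
To obtain $\rho_x$, subtract from a local potential the pluriharmonic terms of its second order Taylor polynomial at $x$. For small $r>0$, choose a finite $r$-dense set $\{q_i\}\subset X$ and constants $c_i\in[0,r^2]$. Put $\ell_i=c_i-\rho_{q_i}$ on $U_i=B(q_i,r_0)$, and
\[
\vp(x)=\max\{\ell_i(x):x\in U_i\}.
\]
Then $-C_0r^2\leq\vp\leq r^2$. Call $i$ \emph{active} at $x$ if $\ell_i(x)=\vp(x)$. This forces $d(q_i,x)^2\leq C_0(1+C_0)r^2$, which is less than $r_0^2/4$ for small $r$. Hence, near any point $x$, $\vp$ is the maximum of the $\ell_i$ that are active at $x$. In particular $\vp$ is Lipschitz and $\om$-psh. The current $T=\om_\vp$ tends to $\om$ as $r\to0$. We will show that it is extremal for almost every choice of the $c_i$.

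\emph{Step 2: general position.} The differences $\ell_i-\ell_j$ are pluriharmonic. For distinct $i,j,k$, the form
\[
\Theta_{ijk}=\partial(\ell_i-\ell_k)\wedge\partial(\ell_j-\ell_k)
\]
is therefore holomorphic on $U_i\cap U_j\cap U_k$, and it does not depend on the constants. Let $A_{ijk}$ be its zero set in those components on which it is not identically zero. The Hausdorff measure $\cH^{2n-2}$ is $\sigma$-finite on $A_{ijk}$. So $A_{ijk}\cap\{\ell_i=\ell_k\}$ is $\cH^{2n-2}$-null for all but countably many values of $c_i-c_k$. By Sard's theorem, for almost all constants, each set on which four distinct $\ell_i$ agree is empty or a submanifold of real codimension $3$. Fix constants with both properties, and let $Z$ be the union of all these sets. Then $\cH^{2n-2}(Z)=0$.

Let $\mu=T^2\wedge\om^{n-2}$. Since $T$ has Lipschitz potentials, the rescaled Chern--Levine--Nirenberg inequality gives $\mu(B(x,s))\leq Cs^{2n-2}$. Thus $\mu(Z)=0$.

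Let $G$ be the set of points at which exactly three indices $i,j,k$ are active and $\Theta_{ijk}\neq0$. At a point outside $G\cup Z$, either at most two indices are active, or three are active and $\Theta_{ijk}\equiv0$ nearby. In both cases $T=dd^c(F\circ H)$ near the point, where $H$ is a holomorphic map of rank at most one and $F$ is convex. Smoothing $F$ shows that $T^2=0$ there. Hence $\mu$ is carried by $G$.

\emph{Step 3: extremality.} Let $S$ be closed with $0\leq S\leq T$. Local potentials of $S$ and $T-S$ are upper semicontinuous and have continuous sum, so they are continuous. Near a point of $G$ there are holomorphic coordinates with $x_1=\ell_i-\ell_k$ and $x_2=\ell_j-\ell_k$. By Lemma~\ref{lem: tripod}, there is a locally constant function $a:G\to[0,1]$ such that $S=a(x)T$ in a neighbourhood of each $x\in G$. The measures $S\wedge T\wedge\om^{n-2}$ and $S^2\wedge\om^{n-2}$ are bounded by $\mu$, so they are carried by $G$. They therefore equal $a\mu$ and $a^2\mu$ respectively.

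Let $\bar a$ be the $\mu$-average of $a$, and put $R=S-\bar aT$. Then
\begin{equation}\label{eq: R}
R\wedge T\wedge\om^{n-2}=(a-\bar a)\mu,\qquad R^2\wedge\om^{n-2}=(a-\bar a)^2\mu.
\end{equation}
Integrating, $\{R\}\cdot\{\om\}^{n-1}=0$ and $\{R\}^2\cdot\{\om\}^{n-2}\geq0$. The Hodge index theorem forces $\{R\}=0$. Hence $a=\bar a$ holds $\mu$-almost everywhere, and both measures in \eqref{eq: R} vanish. Write $R=dd^ce$, where $e$ is a difference of continuous quasi-psh functions. Since $\om=T-dd^c\vp$, integration by parts gives
\[
-\int_Xde\wedge d^ce\wedge\om^{n-1}=\int_Xe\,R\wedge T\wedge\om^{n-2}-\int_X\vp\,R^2\wedge\om^{n-2}=0.
\]
So $e$ is constant and $S=\bar aT$.
\end{proof}

\section{Currents concentrated on deep sublevel sets}\label{sec: plurisupported}

In this section we construct potentials that are close to $0$ in $L^1$, but whose currents are concentrated where the potential is very negative. We increase the depth in one coordinate ball at a time.

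\begin{mydef}
Let $h\leq0$ be smooth with $\om_h>0$. We say that $h$ is \emph{attainable} if there are continuous $\vp_j\in\PSH(X,\om)$ with $\vp_j\geq h$, $\vp_j\to0$ in $L^1$, and
\[
D_h(\vp_j):=\int_X(\vp_j-h)\,\om_{\vp_j}\wedge\om^{n-1}\to0.
\]
\end{mydef}

Such a sequence is uniformly bounded. The function $h=0$ is attainable, with $\vp_j=0$.

\begin{lem}\label{lem: step}
Let $h$ be attainable. Let $h'\leq h$ be smooth with $\om_{h'}>0$, and suppose that $h-h'$ has compact support in a coordinate ball $B$. Then $h'$ is attainable.
\end{lem}

\begin{proof}
Let $\vp_j$ be a sequence for $h$. Choose concentric balls $B_1\Subset B_2\Subset B_3\Subset B$ with $\operatorname{supp}(h-h')\subset B_1$, and write $\om=dd^cg$ on $B$. Every psh function on $B$ is an $L^1_{\rm loc}$-limit of functions $c\log|F|$ with $c>0$ and $F$ holomorphic \cite[Theorem 4.2.13]{Hor94}. Using Hartogs' lemma and the continuity of $\vp_j$, we find $w_j=c_j\log|F_j|-g$ with
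\[
w_j\leq\vp_j\ \text{ on }B_3,\qquad\|\vp_j-w_j\|_{L^1(B_3)}\to0.
\]
On $B_3$, define the continuous functions
\[
v_j=\max(w_j,h'),\qquad f_j=\vp_j-\max(w_j,h).
\]
Then $h'\leq v_j\leq\vp_j$ and $0\leq f_j\leq\vp_j-h$, and both $v_j$ and $f_j$ tend to $0$ in $L^1(B_3)$. Outside $\operatorname{supp}(h-h')$ we have $f_j=\vp_j-v_j$. Since $F_j$ has no zeros on the open set $\{v_j>h'\}$,
\begin{equation}\label{eq: local}
(v_j-h')\,\om_{v_j}=0.
\end{equation}
We will glue $v_j$ to $\vp_j$.

\emph{Step 1: $f_j\to0$ in capacity on $B_2$.} Fix $\eta>0$, and let $E_j$ be the open set $B_2\cap\{f_j>\eta\}$. Choose a smooth $b\geq0$ on $X$ that vanishes on $B_2$ and exceeds $\sup_{j}\sup_X(\vp_j-h)$ outside a compact subset of $B_3$. Choose $A>1$, independent of $j$, with $\eta^{-1}dd^c(\vp_j-h-b)\geq-(A-1)\om$, and put $\beta=A\om$. Given $\xi\in\PSH(X,\om)$ with $-1\leq\xi\leq0$, set
\[
\chi=\max\big(\xi+\eta^{-1}(\vp_j-h-b),\,0\big).
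\]
This function is $\beta$-psh, has compact support in $B_3$, and satisfies $0\leq\chi\leq\eta^{-1}(\vp_j-h)$. On $E_j$ the first entry of the maximum is positive, so $\beta_\chi\geq\om_\xi$ there. Integrating by parts and using $dd^cf_j\leq\om_{\vp_j}$, we get
\[
\eta\int_{E_j}\om_\xi^n\leq\int_{B_3}f_j\,\beta_\chi^n\leq\int_{B_3}f_j\,\beta^n+\sum_{k=0}^{n-1}\int_X\chi\,\om_{\vp_j}\wedge\beta_\chi^k\wedge\beta^{n-1-k}.
\]
The terms of the sum decrease with $k$, because the difference of consecutive terms is
\[
-\int_Xd\chi\wedge d^c\chi\wedge\om_{\vp_j}\wedge\beta_\chi^k\wedge\beta^{n-2-k}\leq0.
\]
Bounding each term by the first one and taking the supremum over $\xi$, we obtain
\[
\eta\Capa(E_j)\leq A^n\int_{B_3}f_j\,\om^n+nA^{n-1}\eta^{-1}D_h(\vp_j)\to0.
\]

\emph{Step 2: gluing.} By Step 1, there are positive numbers $\eta_j\to0$ such that the open sets $O_j=B_2\cap\{f_j>\eta_j\}$ satisfy $\Capa(O_j)\to0$. Fix $\vartheta\in C_c^\infty(B_2)$ with $0\leq\vartheta\leq1$ and $\vartheta=1$ near $\overline{B_1}$. Define
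\[
\tilde\vp_j=\begin{cases}v_j+3\eta_j&\text{on }B_1,\\ \max(\vp_j,\,v_j+3\eta_j\vartheta)&\text{on }B_2\setminus B_1,\\ \vp_j&\text{on }X\setminus B_2.\end{cases}
\]
The last two formulas agree near $\partial B_2$. The first two agree near every point of $\partial B_1$ outside the compact set
\[
K_j=\partial B_1\cap\{f_j\geq3\eta_j\}\subset O_j.
\]
So $\tilde\vp_j$ is continuous and $(1+C\eta_j)\om$-psh on $X\setminus K_j$. Also $h'\leq\tilde\vp_j\leq h'+L$ for a constant $L>0$ independent of $j$.

We now remove the bad set $K_j$. By (C3), followed by decreasing smooth approximation, there are smooth $\xi_j\in\PSH(X,\om)$ and $N_j\to\infty$ with $\sup_X\xi_j=0$ and $\xi_j<-N_j$ on $K_j$. The function
\[
\vp_j''=\max\big(\tilde\vp_j+LN_j^{-1}\xi_j,\ h'\big)
\]
equals $h'$ near $K_j$. It is therefore continuous and $(1+\ee_j)\om$-psh on all of $X$, where $\ee_j\to0$. Since $\om_{h'}>0$, there are $s_j\to0$ in $(0,1)$ such that
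\[
\vp_j'=(1-s_j)\vp_j''+s_jh'
\]
is $\om$-psh. Clearly $\vp_j'\geq h'$.

By (C2), $\vp_j'-\tilde\vp_j\to0$ in capacity. With Step 1, this shows that $\vp_j'-v_j\to0$ in capacity on $B_2$ and that $\vp_j'-\vp_j\to0$ in capacity on $X\setminus\overline{B_1}$. All these functions are uniformly bounded, so $\vp_j'\to0$ in $L^1$. Finally, apply Lemma~\ref{lem: defect} on these two open sets, with a partition of unity. On the first we use \eqref{eq: local}, and on the second we use $h'=h$ and $D_h(\vp_j)\to0$. This gives $D_{h'}(\vp_j')\to0$.
\end{proof}

\begin{thm}\label{thm: deep}
For every $M>0$ there are continuous $\vp_j\in\PSH(X,\om)$ such that $\vp_j\to0$ in $L^1$ and
\[
\int_{\{\vp_j\geq-M\}}\om_{\vp_j}\wedge\om^{n-1}\to0.
\]
\end{thm}

\begin{proof}
Let $\vartheta_1,\dots,\vartheta_N$ be a smooth partition of unity, each function having compact support in a coordinate ball. Choose $\delta>0$ with $\om-\delta\,dd^c(\vartheta_1+\dots+\vartheta_i)>0$ for all $i$. Starting from $h=0$, Lemma~\ref{lem: step} shows inductively that all the functions
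\[
-k\delta-\delta(\vartheta_1+\dots+\vartheta_i),\qquad k\in\mathbb{N},\quad0\leq i\leq N,
\]
are attainable. In particular some constant $h\leq-M-1$ is attainable. For the corresponding sequence, the integral in the statement is at most $D_h(\vp_j)$.
\end{proof}

\section{Generic currents}\label{sec: generic currents}

In this section we prove Theorem~\ref{thm: Bertini}. For $T\in\cC$, let $\psi_T$ be its potential normalized by $\int_X\psi_T\,\om^n=0$. If $T_j\to T$, then $\psi_{T_j}\to\psi_T$ in $L^1$. By Hartogs' lemma,
\begin{equation}\label{eq: Hartogs}
\text{each compact subset of }\{\psi_T<-M\}\text{ lies in }\{\psi_{T_j}<-M\}\text{ for large }j.
\end{equation}

\begin{lem}\label{lem: three properties}
Each of the following is a dense $G_\delta$ subset of $\cC$: the extremal currents, the plurisupported currents, and the currents with support $X$.
\end{lem}

\begin{proof}
Fix a metric for the weak topology on the compact set of closed positive $(1,1)$-currents of mass at most $\int_X\om^n$. Let $F_k$ be the set of $T\in\cC$ for which some closed $S$ with $0\leq S\leq T$ has distance at least $1/k$ from the segment $[0,1]T$. By compactness, $F_k$ is closed. The extremal currents form the complement of $\bigcup_kF_k$, and they are dense by Theorem~\ref{thm: extremal}.

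The plurisupported currents form the intersection of the sets
\[
G_k=\Big\{T\in\cC:\int_{\{\psi_T<-k\}}T\wedge\om^{n-1}>\int_X\om^n-\frac1k\Big\}.
\]
These are open, by \eqref{eq: Hartogs} and the lower semicontinuity of the mass of an open set. To see that they are dense, let $\om'\in\cC$ be a K\"ahler form. Apply Theorem~\ref{thm: deep} to $\om'$ with $M=k+1+\sup_X|\psi_{\om'}|$. The currents $T_j=\om'+dd^c\vp_j$ converge to $\om'$, and $\psi_{T_j}=\psi_{\om'}+\vp_j+o(1)$. Since $\om$ and $\om'$ are comparable, $T_j\in G_k$ for large $j$. Baire's theorem now gives the second claim.

For a nonempty open set $U$, the currents that charge $U$ form an open subset of $\cC$ containing all K\"ahler forms. Letting $U$ run through a countable base gives the third claim.
\end{proof}

\begin{lem}\label{lem: compact}
Let $\cK_0\subset\PSH(X,\te)$ be sequentially compact for convergence in capacity, and let $M,\delta>0$. Then the set
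\[
\mathcal{B}=\big\{T\in\cC:\text{ there is }f\in\cK_0\text{ with }f\leq\sup\nolimits_Xf-\delta\text{ on }\{\psi_T<-M\}\big\}
\]
is closed and has empty interior.
\end{lem}

\begin{proof}
Suppose that $T_j\in\mathcal{B}$ converges to $T$, and let $f_j\in\cK_0$ correspond to $T_j$. After passing to a subsequence, $f_j\to f\in\cK_0$ in capacity and in $L^1$, and $\sup_Xf_j\to\sup_Xf$. By \eqref{eq: Hartogs}, $f\leq\sup_Xf-\delta$ almost everywhere, hence everywhere, on the open set $\{\psi_T<-M\}$. So $\mathcal{B}$ is closed.

Suppose that $\mathcal{B}$ has nonempty interior. By Lemma~\ref{lem: three properties}, we can then arrange in the previous paragraph that $T$ is a K\"ahler form and that each $T_j$ is plurisupported. Choose $N>M$ with $\psi_T>-N$, and put
\[
\nu_j=\big(\om+dd^c\max(\psi_{T_j},-N)\big)\wedge\om^{n-1}.
\]
These measures converge weakly to the volume form $\nu=T\wedge\om^{n-1}$, and $\nu_j\leq C\Capa$ by (C1). By plurifine locality, $\nu_j$ agrees with $T_j\wedge\om^{n-1}$ on $\{\psi_{T_j}>-N\}$, so it vanishes there. Thus $\nu_j$ is carried by $\{\psi_{T_j}<-M\}$, and
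\[
\int_X\big(f_j-\sup\nolimits_Xf_j+\delta\big)_+\,d\nu_j=0.
\]
The integrands take values in $[0,\delta]$. They converge in capacity to $F=(f-\sup_Xf+\delta)_+$, which is continuous outside open sets of arbitrarily small capacity. Since $\nu_j\leq C\Capa$, we can pass to the limit and get $\int_XF\,d\nu=0$. This is impossible, because $\sup_Xf$ is also the essential supremum of $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: Bertini}]
Write $\cK=\bigcup_i\cK_i$ with each $\cK_i$ sequentially compact in capacity. Intersect the three sets of Lemma~\ref{lem: three properties} with the complements of the sets $\mathcal{B}$ of Lemma~\ref{lem: compact}, for $\cK_0=\cK_i$ and all positive integers $M$ and $1/\delta$. The result is a dense $G_\delta$, and its elements satisfy (1) and (3). They are plurisupported and have support $X$, so they satisfy (2) as well.
\end{proof}

\section{The order along an extremal current}\label{sec: order}

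From now on, fix $T=\om+dd^c\psi$ as in Theorem~\ref{thm: Bertini}. Thus $\Pi(\psi)=T$. In this section we show that $T$ behaves like a prime divisor.

\begin{mydef}
The \emph{order} of a quasi-psh function $\vp$ along $T$ is
\[
\kappa(\vp)=\max\{s\geq0:\Pi(\vp)\geq sT\}.
\]
\end{mydef}

Comparing masses shows that $\kappa\leq\kappa_0:=\int_X\te\wedge\om^{n-1}/\int_X\om^n$ on $\PSH(X,\te)$.

\begin{lem}\label{lem: order}
Let $\vp,\vp'$ be quasi-psh.
\begin{enumerate}
\item If $\vp\leq\vp'+C$, then $\kappa(\vp)\geq\kappa(\vp')$.
\item If $s=\kappa(\vp)>0$, then $\vp\leq s\psi+C$ for some constant $C$.
\item $\kappa(a\vp+a'\vp')=a\kappa(\vp)+a'\kappa(\vp')$ for all $a,a'>0$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from Lemma~\ref{lem: Pi}. For (2), choose $A$ with $A\om+dd^c\vp\geq0$. Then $A\om+dd^c\vp\geq\Pi(\vp)\geq sT$. So $\vp-s\psi$ agrees almost everywhere with a quasi-psh function, which is bounded above.

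In (3) we may assume $a=a'=1$, by homogeneity. The inequality $\geq$ follows from Lemma~\ref{lem: Pi}. For the converse, suppose that $s=\kappa(\vp+\vp')>0$, and put
\[
\vp_1=\max(\vp,s\psi),\qquad\vp_2=\max(\vp',s\psi).
\]
The currents $\Pi(\vp_i)$ are closed and satisfy $0\leq\Pi(\vp_i)\leq sT$. Since $T$ is extremal, $\Pi(\vp_i)=s_iT$ for some $s_i\geq0$. By (1), $s_1\leq\kappa(\vp)$ and $s_2\leq\kappa(\vp')$. On the other hand, (2) gives
\[
\vp_1+\vp_2=\max(\vp+\vp',\ \vp+s\psi,\ \vp'+s\psi,\ 2s\psi)\leq s\psi+C.
\]
Hence $(s_1+s_2)T=\Pi(\vp_1+\vp_2)\geq sT$, and so $s\leq\kappa(\vp)+\kappa(\vp')$.
\end{proof}

The next estimate says that the order along $T$ cannot be lowered without a definite gain of mass.

\begin{thm}\label{thm: stability}
If $\vp\leq\vp'$ are $\te$-psh and $m(\vp)>0$, then
\[
0\leq\kappa(\vp)-\kappa(\vp')\leq\kappa_0\Big(1-\frac{m(\vp)}{m(\vp')}\Big)^{1/n}.
\]
In particular, $\kappa(P[\vp])=\kappa(\vp)$.
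\end{thm}

\begin{proof}
Take $\ee$ and $\chi$ as in Lemma~\ref{lem: subtraction}. By Lemma~\ref{lem: order},
\[
\kappa(\vp')\leq\kappa(\vp)\leq(1-\ee)\kappa(\vp')+\ee\kappa(\chi)\leq\kappa(\vp')+\ee\kappa_0.
\]
Now let $\ee$ decrease to $(1-m(\vp)/m(\vp'))^{1/n}$. For the last assertion, apply the estimate to $\vp-\sup_X\vp\leq P[\vp]$, which have equal masses.
\end{proof}

\section{Generic geodesic rays}\label{sec: generic rays}

In this section we prove Theorem~\ref{thm: main} for the set
\[
\cW=\big\{u\in\cR^p_\te:\ \kappa(\hat u_\tau)>0\text{ for some }\tau<\tau_u^+\big\}.
\]
This set is invariant under adding $ct$ to a ray.

\begin{lem}\label{lem: open}
$\cW$ is open in $(\cR^p_\te,d_p^c)$.
\end{lem}

\begin{proof}
Let $u\in\cW$. Choose $\tau_0<\tau_1<\tau_2<\tau_u^+$ with $s:=\kappa(\hat u_{\tau_0})>0$, and put $m_0=m(\hat u_{\tau_2})>0$. Let $v\in\cR^p_\te$ and $\delta=C_nd_1^c(u,v)$. By (R4), it suffices to show that $v\in\cW$ when $\delta$ is small. For the ray $z$ of Lemma~\ref{lem: majorant}, Equation~\eqref{eq: energy} gives
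\begin{equation}\label{eq: close}
\int_\R\big(m(\hat z_\tau)-m(\hat u_\tau)\big)\,d\tau\leq\delta,\qquad\int_\R\big(m(\hat z_\tau)-m(\hat v_\tau)\big)\,d\tau\leq\delta.
\end{equation}
Both integrands are nonnegative.

If $\tau_v^+\leq\tau_1$, the second integrand is at least $m_0$ on $(\tau_1,\tau_2)$. So $\tau_v^+>\tau_1$ as soon as $\delta<m_0(\tau_2-\tau_1)$.

By the first inequality in \eqref{eq: close}, there is $\tau\in[\tau_0,\tau_1]$ with $m(\hat z_\tau)-m(\hat u_\tau)\leq\delta/(\tau_1-\tau_0)$. For this $\tau$ we have $\kappa(\hat u_\tau)\geq s$ and $m(\hat z_\tau)\geq m(\hat u_\tau)\geq m_0$. Theorem~\ref{thm: stability} yields
\[
\kappa(\hat v_\tau)\geq\kappa(\hat z_\tau)\geq s-\kappa_0\Big(\frac{\delta}{m_0(\tau_1-\tau_0)}\Big)^{1/n},
\]
which is positive for small $\delta$. Since $\tau<\tau_v^+$, we conclude that $v\in\cW$.
\end{proof}

\begin{lem}\label{lem: dense}
$\cW$ is dense in $(\cR^p_\te,d_p^c)$.
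\end{lem}

\begin{proof}
By (R4), it is enough to approximate a ray $u$ with minimal singularities. We may assume that $\tau_u^+=0$. Choose $L>0$ with $\hat u_\tau=V_\te$ for $\tau\leq-L$.

Since $\{\te\}$ is big, there are $g_0\in\PSH(X,\te)$ and $\ee_0>0$ with $\te_{g_0}\geq\ee_0\om$. For large $C$, the function $g=g_0+\ee_0\psi-C$ is $\te$-psh and satisfies $g\leq V_\te$ and $\kappa(g)\geq\ee_0$. For $\tau<0$, put
\[
\lambda_\tau=\max(0,\,1+\tau/L),\qquad\gamma_\tau=(1-\lambda_\tau)V_\te+\lambda_\tau g,
\]
where $\gamma_\tau=V_\te$ if $\lambda_\tau=0$. The curve $\gamma_\tau$ is decreasing and concave. For $0<\ee<1$ and $\tau<0$, define
\[
a_\tau=P[(1-\ee)\hat u_\tau+\ee V_\te],\qquad b_\tau=P[(1-\ee)\hat u_\tau+\ee\gamma_\tau].
\]
Let $a_0,b_0$ be the decreasing limits as $\tau\nearrow0$, and set $a_\tau=b_\tau=-\infty$ for $\tau>0$. Then $a_\tau\geq\max(b_\tau,\hat u_\tau)$. For $\tau<0$, multilinearity gives
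\begin{equation}\label{eq: masses}
0<(1-\ee)^nm(\hat u_\tau)\leq m(b_\tau)\leq m(a_\tau)\leq(1-\ee)^nm(\hat u_\tau)+n\ee\vol(\te).
\end{equation}

We check that $b$ is a bounded maximal test curve; the argument for $a$ is the same. It is decreasing and concave because $P[\cdot]$ is increasing and concave, and it equals $V_\te$ for $\tau\leq-L$. For $\tau<0$, concavity gives $\lim_{\sigma\nearrow\tau}b_\sigma=b_\tau$ almost everywhere. Both sides are $\te$-psh, so they agree everywhere, and $b$ is upper semicontinuous in $\tau$. By \eqref{eq: masses}, $b_\tau$ is a model potential for $\tau<0$. These potentials have supremum $0$, so $b_0\not\equiv-\infty$. Finally, $b_0\leq P[b_0]\leq b_\tau$ for all $\tau<0$, so $b_0$ is a model potential too.

Let $v,w\in\cR^p_\te$ be the rays with $\hat v=a$ and $\hat w=b$. Then $\tau_v^+=\tau_w^+=0$ and $V_\te\geq v_t\geq\max(u_t,w_t)$. By (R3), (R2) and \eqref{eq: masses},
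\[
\frac{d_p^p(v_t,w_t)}{t^p}\leq p\int_{-L}^0(-\tau)^{p-1}\big(m(a_\tau)-m(b_\tau)\big)\,d\tau\leq n\ee L^p\vol(\te).
\]
The same bound holds with $u$ in place of $w$. Hence
\[
d_p^c(u,w)\leq2L\big(n\ee\vol(\te)\big)^{1/p}.
\]
For $-L<\tau<0$, Theorem~\ref{thm: stability} and Lemma~\ref{lem: order} give $\kappa(b_\tau)\geq\ee\lambda_\tau\ee_0>0$. So $w\in\cW$, and letting $\ee\to0$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
By Lemmas~\ref{lem: open} and~\ref{lem: dense}, $\cW$ is open and dense. Let $u\in\cW$. Choose $\tau<\tau_u^+$ with $s=\kappa(\hat u_\tau)>0$, and put $c=\tau_u^+-\tau$. Fix $t>0$. In the formula $u_t=\sup_\sigma(\hat u_\sigma+t\sigma)$, treat the ranges $\sigma\leq\tau$ and $\tau<\sigma\leq\tau_u^+$ separately. With Lemma~\ref{lem: order}(2), this gives
\[
u_t\leq\max\big(t\tau,\ \hat u_\tau+t\tau_u^+\big)\leq\max\big(t\tau,\ s\psi+C+t\tau_u^+\big).
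\]
Since $\sup_Xu_t=t\tau_u^+$, for $M$ large enough we get
\[
u_t\leq\sup_Xu_t-ct\qquad\text{on }\{\psi<-M\}.
\]
By Theorem~\ref{thm: Bertini}(3), $u_t\notin\cK$. By Theorem~\ref{thm: Bertini}(2), the open set $\{\psi<-M\}$ is dense. Therefore $u_t$ is discontinuous at every point of $\{u_t>\sup_Xu_t-ct\}$, and this set has positive Lebesgue measure.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: Kahler}]
For each integer $k$, consider the potentials $\vp\in\E^1(X,\om)$ with $d_1(0,\vp)\leq k$ and K-energy at most $k$. They form a $d_1$-compact set, by \cite[Corollary 4.8]{BDL17} and the lower semicontinuity of the K-energy. So the set $\cK$ of potentials with finite K-energy is $\sigma$-compact, and the first assertion follows from Theorem~\ref{thm: main} with $\te=\om$. For the second, take $p=1$. By (R4), the nonempty open set $\cW$ contains rays of bounded potentials. It contains no $C^{1,\bar1}$ ray, since potentials with bounded Laplacian are continuous.
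\end{proof}

\end{document}
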